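\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bF}{\overline{\mathcal F}}
\newcommand{\bS}{\overline{S}}
\newcommand{\bE}{\overline{E}}
\newcommand{\pc}{^\wedge_p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}
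\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Chern subrings for $p$-local compact groups]{Spectra of Chern subrings and unitary embeddings for $p$-local compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be a saturated fusion system on a discrete $p$-toral group $S$. We describe the spectra of the subrings of $H^*(\cF;\FF_p)$ generated by characteristic classes of $\cF$-stable complex, real and permutation representations, extending theorems of Leary and Semeraro for finite $S$. We also prove that every $\cF$-stable representation has a $p$-power multiple that is induced by a map $B\cF\to BU(n)\pc$. It follows that such maps give the same Chern variety, and that every $p$-local compact group has a unitary embedding.
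\end{abstract}

\keywords{fusion systems, $p$-local compact groups, Chern classes, unitary embeddings}
\subjclass[2020]{20J06, 55R35, 55R40}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a compact Lie group and let $k$ be an algebraically closed field of characteristic $p$. By a theorem of Quillen \cite{Q71}, the variety of $H^*(BG;\FF_p)$ is assembled from the varieties of the elementary abelian $p$-subgroups of $G$, glued along inclusions and conjugations. Green and Leary \cite{GL98} found a similar description for the subring generated by Chern classes: one glues along all homomorphisms that send each element to a conjugate of itself. Leary and Semeraro \cite{LS24} carried this result, and a companion result for permutation representations \cite{GLS02}, over to saturated fusion systems on finite $p$-groups. They raised the possibility of an extension to $p$-local compact groups, and pointed to a difficulty. The argument for Lie groups begins with a unitary embedding, and such embeddings had been found only for some $p$-local compact groups.

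The purpose of this article is to make the extension in full generality, and to supply the missing embeddings. A \textit{discrete $p$-toral group} $S$ is an extension of a finite $p$-group by a normal subgroup $T\cong(\ZZ/p^\infty)^r$, where $r\geq0$. A \textit{$p$-local compact group} consists of a saturated fusion system $\cF$ on such a group and a centric linking system $\cL$ \cite{BLO07}. The linking system exists and is unique \cite{LL15}, and we write $B\cF=|\cL|\pc$ for the classifying space. Examples come from compact Lie groups, $p$-compact groups and finite loop spaces. Cohomology is taken with coefficients in $\FF_p$, and $H^*(B\cF)$ is identified with the ring $H^*(\cF)$ of stable elements in $H^*(S)$ (see Section~\ref{ss:coh}).

Write $x\sim y$ when some morphism of $\cF$ sends $x$ to $y$. As in \cite{LS24}, we consider four categories whose objects are the elementary abelian subgroups of $S$. An injective homomorphism $f:E_1\to E_2$ belongs to
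\begin{itemize}
\item[] $\cE'(\cF)$ when $f(e)\sim e$ for every $e\in E_1$;
\item[] $\cE'_\RR(\cF)$ when $f(e)\sim e$ or $f(e)\sim e^{-1}$ for every $e\in E_1$;
\item[] $\cE'_P(\cF)$ when $f$ preserves the $\cF$-class of every cyclic subgroup of $E_1$;
\item[] $\cA(\cF)$ when $f$ preserves the $\cF$-class of every subgroup of $E_1$.
\end{itemize}
For a graded-commutative $\FF_p$-algebra $R$, let $V_R(k)=\Hom(R/\sqrt0,k)$ with the Zariski topology. For an elementary abelian $p$-group $E$, put $h^*(E)=H^*(E)/\sqrt0$ and $X_E(k)=V_{h^*(E)}(k)$.

All representations are finite-dimensional. A complex representation of $S$ is \textit{$\cF$-stable} if its character is constant on $\cF$-classes. There are two natural candidates for the Chern subring of $H^*(\cF)$. The ring $\Ch(\cF)$ is generated by the Chern classes of $\cF$-stable representations, and $\Ch'(\cF)\subseteq\Ch(\cF)$ is generated by the Chern classes of maps $B\cF\to BU(n)\pc$. Using only real representations, and only maps that factor through $BO(n)\pc$, we obtain rings $\Ch_\RR(\cF)$ and $\Ch'_\RR(\cF)$. Our first result determines the varieties of all four rings.

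\begin{thm}\label{t:main1}
Let $\cF$ be a saturated fusion system on a discrete $p$-toral group $S$. Then all of the following natural maps are homeomorphisms:
\begin{itemize}
\item[(1)] $\displaystyle\colim_{\cE'(\cF)}X_E(k)\to V_{\Ch(\cF)}(k)\to V_{\Ch'(\cF)}(k)$;
\item[(2)] $\displaystyle\colim_{\cE'_\RR(\cF)}X_E(k)\to V_{\Ch_\RR(\cF)}(k)\to V_{\Ch'_\RR(\cF)}(k)$.
\end{itemize}
\end{thm}

For finite $S$ this is proved in \cite{LS24}, with essential use of the regular representation. For infinite $S$ two new ingredients are needed. The first is that $\cF$-stable characters separate $\cF$-classes (Theorem~\ref{t:separate}). The second is a supply of maps out of $B\cF$. Say that $f:B\cF\to BU(n)\pc$ \textit{realises} $\rho:S\to U(n)$ if its restriction to $BS$ is homotopic to the map induced by $\rho$.

\begin{thm}\label{t:main2}
Let $\cF$ be a saturated fusion system on a discrete $p$-toral group $S$, and let $\rho:S\to U(n)$ be $\cF$-stable. Then for some $a\geq0$ the direct sum $p^a\rho$ of $p^a$ copies of $\rho$ is realised by a map $B\cF\to BU(p^an)\pc$.
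\end{thm}

\begin{cor}\label{c:embed}
Every $p$-local compact group has a unitary embedding. More precisely, there is a map $f:B\cF\to BU(n)\pc$, for some $n$, which makes $H^*(B\cF)$ a finitely generated $H^*(BU(n))$-module, and whose homotopy fibre is $B\ZZ/p$-null and has finite mod-$p$ cohomology.
\end{cor}

The closest earlier work is that of Cantarero and Castellana \cite{CC17}. They construct a faithful $\cF$-stable representation for every $\cF$, and obtain a unitary embedding when the orbit category of centric radical subgroups has length less than three. They also obtain one for $p$-compact groups and finite loop spaces, using the classification of $p$-compact groups and case-by-case constructions, including those of Castellana and of Ziemia\'nski. For finite $S$, see \cite{CCM20}. Our proof does not use the classification.

In \cite{CC17} the obstructions to realising a multiple of $\rho$ lie in higher limits of functors with torsion-free values, so there is no evident reason for further multiples to kill them. We replace $\CC$ by the algebraic closure of a finite field of characteristic different from $p$. The obstruction cochains then become torsion, and passing to a multiple of $\rho$ does kill them. The idea of removing obstructions by taking $p$-power multiples is due to Castellana and Libman \cite{CL09}, who use it for maps between $p$-local finite groups.

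The last result concerns permutations. The divisible group $T$ acts trivially on any finite set, so the statements of \cite{LS24} must be modified. Let $N$ be the smallest subgroup of $S$ that contains $T$ and is a union of $\cF$-classes. The morphisms of $\cF$ generate a fusion system $\bF$ on the finite group $\bS=S/N$ (see Section~\ref{ss:sets}). Let $\overline{\cE}{}'_P(\cF)$ and $\overline{\cA}(\cF)$ be the full subcategories of $\cE'_P(\bF)$ and $\cA(\bF)$ on the images $\bE$ of the elementary abelian subgroups $E\leq S$.

\begin{thm}\label{t:main3}
Let $\cF$ be a saturated fusion system on a discrete $p$-toral group $S$, and let $R\subseteq H^*(\cF)$ be generated by either
\begin{itemize}
\item[(1)] the Chern classes of the $\cF$-stable permutation representations of $S$; or
\item[(2)] the images of the maps $H^*(\Sigma_n)\to H^*(S)$ given by finite $\cF$-stable $S$-sets.
\end{itemize}
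Then there is a natural homeomorphism $\colim_{\cC}X_{\bE}(k)\to V_R(k)$, where $\cC=\overline{\cE}{}'_P(\cF)$ in case (1) and $\cC=\overline{\cA}(\cF)$ in case (2).
\end{thm}

If $S$ is finite then $N=1$, so Theorems~\ref{t:main1} and~\ref{t:main3} contain \cite[Theorems 1.1 and 1.2]{LS24}. One finer statement is not extended here. For finite $S$ the rings $\Ch'(\cF)$ and $\Ch(\cF)$ are equal \cite[Proposition 3.6]{LS24}. In general we show only that each element of $\Ch(\cF)$ has a $p$-power in $\Ch'(\cF)$.

\section{Stable characters and stable $S$-sets}\label{s:stable}

From now on $\cF$ is a saturated fusion system on a discrete $p$-toral group $S$, with $T$ as above and $W=\Aut_\cF(T)$. Every divisible subgroup of $S$ lies in $T$, and we call such a subgroup a \textit{subtorus}. An element is \textit{fully centralised} if the subgroup it generates is. We need the following facts.

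\begin{prop}\label{p:facts}
\begin{itemize}
\item[(1)] $S$ is the union of an increasing sequence of finite subgroups, and has finitely many conjugacy classes of elementary abelian subgroups.
\item[(2)] $\Out_\cF(P)$ is finite for every $P\leq S$. In particular $W$ is finite.
\item[(3)] Every $\cF$-class contains a fully centralised element. If $x\sim z$ and $z$ is fully centralised, then some morphism $C_S(x)\to C_S(z)$ in $\cF$ sends $x$ to $z$.
\item[(4)] A fully centralised element that is $\cF$-conjugate to an element of $T$ lies in $T$. Two $\cF$-conjugate elements of $T$ lie in the same $W$-orbit.
\end{itemize}
\end{prop}

\begin{proof}
See \cite[Sections 1 and 2]{BLO07}, in particular Lemma 1.4, Proposition 2.3 and Lemma 2.4 there. The last part of (3) is a case of the extension axiom.
\end{proof}

\subsection{Separating $\cF$-classes}\label{ss:chars}

Let $P\leq S$, and let $V$ be a representation of $P$ over an algebraically closed field $K$ of characteristic different from $p$. The image of $KP$ in $\End(V)$ is spanned by a finite subgroup of $P$. So $V$ is semisimple, and the centraliser of $P$ in $\GL(V)$ is a finite product of general linear groups over $K$. Applying this remark to $V\oplus V'$, we see that two representations are isomorphic if they are isomorphic on every finite subgroup. In particular complex representations are determined by their characters, and the irreducible characters are linearly independent. Complex representations may be taken to be unitary, since some finite subgroup has the same invariant Hermitian forms as $P$.

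For $x\in S$, let $T_x$ be the largest subtorus centralised by $x$. It depends only on the coset $xT$. Let $A_x$ be the abelian group $\langle x\rangle T_x$. A morphism as in Proposition~\ref{p:facts}(3) restricts to a morphism $A_x\to A_z$ that sends $T_x$ into $T_z$.

Let $U$ be a subtorus. Call a function $\phi:xU\to\CC$ \textit{polynomial} if $u\mapsto\phi(xu)$ is a linear combination of homomorphisms $U\to\CC^\times$. This does not depend on the choice of $x$ in its coset. The polynomial functions form an algebra that separates points, so they take arbitrary values on any finite subset.

\begin{lem}\label{l:poly}
\begin{itemize}
\item[(1)] Every element of $xT$ is $T$-conjugate to an element of $xT_x$.
\item[(2)] A class function on $S$ that is polynomial on every coset $xT_x$ is a linear combination of characters.
\end{itemize}
\end{lem}

\begin{proof}
Let $\sigma(t)=x^{-1}tx$, let $d$ be the order of $x$, and put $D=\{t\sigma(t)^{-1}\mid t\in T\}$. The image of the endomorphism $t\mapsto t\sigma(t)\cdots\sigma^{d-1}(t)$ of $T$ is a subtorus fixed by $\sigma$, so it lies in $T_x$. Modulo $D$ this endomorphism is $t\mapsto t^d$, which is onto. Hence $T=T_xD$. The $T$-conjugacy classes in $xT$ are the cosets of $D$, and (1) follows.

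Let $\phi$ be as in (2). The function $t\mapsto\phi(xt)$ is invariant under translation by $D$. By linear independence, each homomorphism occurring in its restriction to $T_x$ is trivial on $T_x\cap D$, and so extends to a homomorphism on $T$ that is trivial on $D$. Thus $\phi$ is polynomial on each of the finitely many cosets of $T$. Its right translates under $S$ therefore span a finite-dimensional representation $V$, and $\phi(g)=(g\phi)(1)$. So $\phi$ is given by a linear form on the image of $\CC S$ in $\End(V)$, which is a product of matrix algebras. As $\phi$ is a class function, this form vanishes on commutators $ab-ba$. It is therefore a linear combination of the traces on the factors.
\end{proof}

The next lemma takes the place of the regular representation. Its proof follows the idea of \cite[Section 3]{CC17}, which is to induce a character of $T$ that has enough zeros.

\begin{lem}\label{l:cofinal}
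Every representation of $S$ is a summand of an $\cF$-stable representation. In particular $S$ has a faithful $\cF$-stable representation, and every $\cF$-stable virtual character is a difference of $\cF$-stable characters.
\end{lem}

\begin{proof}
Consider the cosets of $T$, other than $T$ itself, that contain an element $\cF$-conjugate into $T$. Choose one such element $y$ in each. By Proposition~\ref{p:facts}(3) and (4) there is a morphism $\varphi_y:A_y\to T$ in $\cF$. Since $y\notin T_y$, there is a homomorphism $\lambda:T\to\CC^\times$ that is trivial on $\varphi_y(T_y)$ and for which $\lambda(\varphi_y(y))$ has order $d>1$. The character $\theta_y=1+\lambda+\cdots+\lambda^{d-1}$ vanishes on $\varphi_y(yT_y)$. Put
$$\theta=\prod_y\prod_{w\in W}\theta_y\circ w.$$
This is a $W$-invariant character of $T$ that contains the trivial character. If $t\in T$ is $\cF$-conjugate to an element of $yT$, then by Lemma~\ref{l:poly}(1) and Proposition~\ref{p:facts}(4) its $W$-orbit meets $\varphi_y(yT_y)$. So $\theta$ vanishes on every element of $T$ that is $\cF$-conjugate to an element outside $T$.

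Let $\chi$ be an irreducible character of $S$, let $\mu$ be a linear constituent of $\chi|_T$, and put $\eta=\theta\sum_{w\in W}\mu\circ w$. Then $\Ind_T^S\eta$ equals $|S:T|\,\eta$ on $T$ and vanishes elsewhere, so it is $\cF$-stable. It contains $\chi$ by Frobenius reciprocity. Taking sums proves the first claim. For the others, apply the first to a representation induced from a faithful representation of $T$, and to the negative part of a virtual character.
\end{proof}

For finite $S$, the following theorem is a consequence of \cite[Lemma 2.1]{BC20}.

\begin{thm}\label{t:separate}
If $g,h\in S$ are not $\cF$-conjugate, then $\chi(g)\neq\chi(h)$ for some $\cF$-stable character $\chi$.
\end{thm}

\begin{proof}
We may assume that $g$ is fully centralised. Put $C=gT_g$ and $A=A_g$, so that $T_x=T_g$ and $A_x=A$ for all $x\in C$. We first claim that
\begin{equation}\label{e:claim}
\text{if $y\sim x\in C$, then some $\varphi\in\Hom_\cF(A_y,A)$ has $\varphi(y)=x$.}
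\end{equation}
Choose a fully centralised $z\sim x$, and morphisms $\alpha:A\to A_z$ and $\beta:A_y\to A_z$ in $\cF$ with $\alpha(x)=\beta(y)=z$. Then $\alpha(g)\in zT_z$, so $T_{\alpha(g)}=T_z$. Since $g$ is fully centralised, $\rk T_z\leq\rk T_g$. As $\alpha$ is injective, it follows that $\alpha(T_g)=T_z$. So $\alpha$ is an isomorphism, and $\varphi=\alpha^{-1}\beta$ proves the claim. Note that $\varphi(T_y)\leq T_g$, and hence $\varphi(yT_y)\subseteq C$.

Let $\Gamma$ be the stabiliser of $C$ in the finite group $\Aut_\cF(A)$. Taking $y\in C$ in \eqref{e:claim} shows that the $\cF$-classes meet $C$ in the $\Gamma$-orbits. Choose a polynomial function $\phi_0$ on $C$ that equals $1$ on the orbit of $g$, and $0$ on the finitely many elements of $C$ that are $\cF$-conjugate to $h$. By averaging, we may take $\phi_0$ to be $\Gamma$-invariant. Define $\phi:S\to\CC$ by
$$\phi(y)=\begin{cases}\phi_0(x)&\text{if } y\sim x\in C,\\ 0&\text{if $y$ is not $\cF$-conjugate to an element of $C$.}\end{cases}$$
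Then $\phi$ is constant on $\cF$-classes, $\phi(g)=1$ and $\phi(h)=0$.

Consider a coset $yT_y$. If none of its elements is $\cF$-conjugate into $C$, then $\phi$ vanishes on it. Otherwise we may change the representative $y$ so that \eqref{e:claim} applies, and then $\phi=\phi_0\circ\varphi$ on $yT_y$. In both cases $\phi$ is polynomial on $yT_y$. By Lemma~\ref{l:poly}(2), $\phi$ is a linear combination of characters.

Write $\phi=\sum_ic_i\chi_i$, where the $\chi_i$ are virtual characters and the $c_i\in\CC$ are linearly independent over $\QQ$. For any $\psi\in\Hom_\cF(P,S)$ we have $\sum_ic_i(\chi_i|_P-\chi_i\circ\psi)=0$. Comparing the coefficients of the irreducible characters of $P$ shows that each bracket vanishes. So each $\chi_i$ is $\cF$-stable. One of them separates $g$ from $h$, and Lemma~\ref{l:cofinal} completes the proof.
\end{proof}

\begin{cor}\label{c:real}
If $h\not\sim g$ and $h\not\sim g^{-1}$, then the character of some $\cF$-stable real representation takes different values at $g$ and $h$.
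\end{cor}

\begin{proof}
The span of the $\cF$-stable characters is an algebra that separates $\cF$-classes. So it contains a function equal to $1$ at $h^{\pm1}$ and to $0$ at $g^{\pm1}$. Hence some $\cF$-stable character $\chi$ has $\chi(h)+\chi(h^{-1})\neq\chi(g)+\chi(g^{-1})$. Now take $\chi+\overline\chi$.
\end{proof}

\subsection{Separating classes of subgroups}\label{ss:sets}

A finite $S$-set $\Omega$ is \textit{$\cF$-stable} if, for every $\varphi\in\Hom_\cF(P,S)$, the two actions of $P$ on $\Omega$ given by the inclusion and by $\varphi$ are isomorphic. Equivalently, $|\Omega^P|$ depends only on the $\cF$-class of $P$. This implies that the permutation character is $\cF$-stable.

The subgroup $N$ of Section~\ref{s:intro} is normal in $S$. Each $\varphi\in\Hom_\cF(P,Q)$ satisfies $\varphi(P\cap N)=\varphi(P)\cap N$, and so induces an injective homomorphism $PN/N\to QN/N$. The composites of these homomorphisms form the fusion system $\bF$. We shall not need it to be saturated.

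If the permutation character of $\Omega$ is $\cF$-stable, then the kernel of the action contains $T$ and is a union of $\cF$-classes. So it contains $N$. Thus the finite $\cF$-stable $S$-sets are exactly the finite $\bF$-stable $\bS$-sets, and likewise for stable permutation characters. The next lemma is a weak form of \cite[Proposition 4.8]{R15}, proved by the method of \cite[Lemma 5.4]{BLO03}.

\begin{lem}\label{l:marks}
For each $U\leq\bS$ there is a finite $\bF$-stable $\bS$-set $\Omega$ such that $\Omega^U\neq\emptyset$, and $\Omega^Q=\emptyset$ unless $Q$ is $\bF$-conjugate to a subgroup of $U$.
\end{lem}

\begin{proof}
We work with non-negative rational combinations of orbits, beginning with $\bS/U$. Adding a positive multiple of $\bS/Q$ increases the number of fixed points of each $\bS$-conjugate of $Q$, and does not affect any other subgroup of order at least $|Q|$. Go through the $\bF$-classes that contain a subgroup of $U$, in order of decreasing size of subgroup. For each class, add multiples of the orbits $\bS/Q$ with $Q$ in the class so that all its members have the same number of fixed points. Finally, clear denominators.
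\end{proof}

\section{Maps out of the classifying space and the Chern subring}\label{s:maps}

\subsection{The classifying space and its cohomology}\label{ss:coh}

We begin with the results from the literature that will be used.

\begin{thm}\label{t:coh}
Restriction to $BS$ identifies $H^*(B\cF)$ with the ring $H^*(\cF)$ of stable elements in $H^*(S)$. This is a finitely generated $\FF_p$-algebra. An element of $H^*(\cF)$ is nilpotent if its restriction to every elementary abelian subgroup is nilpotent.
\end{thm}

\begin{proof}
The first statement is \cite[Theorem 2]{Go16}. The others are proved in \cite{BCHV19}; the last is part of Theorem 5.1 there.
\end{proof}

\begin{thm}\label{t:dz}
For a discrete $p$-toral group $Q$ and a compact Lie group $G$, the natural map from conjugacy classes of homomorphisms $Q\to G$ to $[BQ,BG\pc]$ is a bijection.
\end{thm}

\begin{proof}
See \cite{DZ87} for finite $Q$, and \cite[Theorems 6.3(a) and 9.10]{BLO07} in general.
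\end{proof}

Thus every map $B\cF\to BU(n)\pc$ realises a representation of $S$, which is unique up to isomorphism and is $\cF$-stable (compare \cite[Section 4]{CC17}). The representation is real if the map factors through $BO(n)\pc$. Also, the Chern classes of an $\cF$-stable representation are stable elements. This justifies the inclusions $\Ch'(\cF)\subseteq\Ch(\cF)\subseteq H^*(\cF)$ and $\Ch'_\RR(\cF)\subseteq\Ch_\RR(\cF)$.

\begin{prop}\label{p:orbit}
The centric orbit category $\cO(\cF^c)$ has a finite full subcategory $\cO$, containing $S$, with the following properties.
\begin{itemize}
\item[(1)] There is a functor $\widetilde B$ from $\cO$ to spaces that lifts the homotopy functor $P\mapsto BP$, and an equivalence $\hocolim_\cO\widetilde B\simeq|\cL|$ compatible with the maps from $BS$.
\item[(2)] There is an integer $d$ such that $\lim^i_\cO M=0$ for all $i>d$ and all contravariant functors $M$ from $\cO$ to $\ZZ_{(p)}$-modules.
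\end{itemize}
\end{prop}

\begin{proof}
Take as objects one representative of each $\cF$-class of centric subgroups of the form $P^\bullet$, in the notation of \cite[Section 3]{BLO07}. Then $\cO$ is finite by \cite[Lemmas 2.5 and 3.2]{BLO07}, and (1) is given by \cite[Propositions 4.5 and 4.6]{BLO07}. Any $M$ has a finite filtration whose quotients are each supported on one object. If $M$ is supported on $P$, then $\lim^i_\cO M\cong\Lambda^i(\Out_\cF(P);M(P))$ by \cite[Propositions 5.2 and 5.4]{BLO07}. For a finite group $\Gamma$, the functors $\Lambda^i(\Gamma;-)$ on $\ZZ_{(p)}\Gamma$-modules vanish once $p^i>|\Gamma|$, by \cite[Theorem 1.2]{Gr02}. This proves (2).
\end{proof}

Fix a prime $\ell\neq p$, and let $K$ be an algebraic closure of $\FF_\ell$.

\begin{thm}\label{t:fm}
There are maps $\beta_n:B\GL_n(K)\to BU(n)\pc$, for $n\geq1$, and an isomorphism $\epsilon$ from the $p$-power roots of unity in $K$ to those in $\CC$, with the following property. On the group of diagonal matrices of $p$-power order, $\beta_n$ is homotopic to the map induced by applying $\epsilon$ to each diagonal entry.
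\end{thm}

\begin{proof}
These are the comparison maps of \cite[Chapter 8]{Fr82} and \cite[Theorem 1.4]{FM84}, determined by an embedding of the Witt vectors of $K$ in $\CC$. They are built from base change maps of \'etale homotopy types, and so are natural for homomorphisms of split reductive groups over $\ZZ$. The map $\beta_1$ is a mod-$p$ homology equivalence and gives $\epsilon$. The stated property is naturality for $\GL_1^n\to\GL_n$ and for the projections $\GL_1^n\to\GL_1$.
\end{proof}

\subsection{Killing torsion obstructions}

Here we work with simplicial sets, taking targets of maps to be Kan complexes. Let $L$ be Bousfield's localisation functor for homology with $\ZZ_{(p)}$ coefficients \cite{Bo75}. It turns homology equivalences into weak equivalences. On a simple space it is the usual localisation, which tensors the homotopy groups with $\ZZ_{(p)}$.

\begin{lem}\label{l:plus}
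Let $G$ be a finite product of groups $\GL_n(K)$. Then $LBG$ is connected and simple, and its homotopy groups are $p$-torsion. Moreover $LB(G^r)\to(LBG)^r$ is a weak equivalence for each $r$.
\end{lem}

\begin{proof}
The commutator subgroup $G'$ is a product of groups $\SL_n(K)$, and is perfect. Let $BG^+$ be the plus construction with respect to $G'$. Since $K$ is algebraically closed, the centre $Z$ of $G$ maps onto $G/G'=\pi_1(BG^+)$. The multiplication $Z\times G\to G$ induces a map $BZ\times BG^+\to BG^+$ that is homotopic to the identity on $BG^+$. So the image of $Z$ acts trivially on all homotopy groups, and $BG^+$ is simple.

As $G$ is locally finite, the reduced integral homology of $BG^+$ is torsion. By Serre's theorem for simple spaces, its homotopy groups are torsion too. Now $LBG\simeq L(BG^+)$, which gives the first claim. The second holds because the plus construction and the localisation of simple spaces both preserve finite products.
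\end{proof}

\begin{lem}\label{l:obstruct}
Let $Y_0\to Y_1\to\cdots$ be natural transformations of contravariant functors from $\cO$ to Kan complexes. Suppose that for all $P\in\cO$, $i\geq1$ and $j,a\geq0$:
\begin{itemize}
\item[(1)] $Y_j(P)$ is connected and simple, and $\pi_iY_j(P)$ is $p$-torsion;
\item[(2)] $\pi_iY_j(P)\to\pi_iY_{j+a}(P)$ kills every element of order dividing $p^a$.
\end{itemize}
Then $\holim_\cO Y_j$ is non-empty for some $j$.
\end{lem}

\begin{proof}
We use the standard obstruction theory for diagrams \cite{W87}. Let $J(P)$ be the nerve of the category of objects of $\cO$ under $P$. A point of $\holim_\cO Y_j$ is a natural map $J\to Y_j$ \cite[Chapter XI]{BK72}. The functor $J$ is built from cells $\Mor_\cO(-,P_0)\times\Delta^i$, one for each chain $P_0\to\cdots\to P_i$ of non-identity morphisms. Since $\cO$ is finite, there are finitely many cells in each dimension.

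Let $s:J^{(i)}\to Y_j$ be a natural map defined on the $i$-skeleton, where $i\geq1$. Its obstruction cocycle $o(s)$ assigns to each $(i+1)$-cell the class in $\pi_iY_j(P_0)$ of the restriction of $s$ to the boundary. If $o(s)=0$, then $s$ extends to $J^{(i+1)}$. If the class of $o(s)$ in $\lim^{i+1}_\cO\pi_iY_j$ is zero, then $s$ extends after being changed on the $i$-cells only.

By connectivity there is a natural map $J^{(1)}\to Y_0$. Given $s:J^{(i)}\to Y_j$, the finitely many values of $o(s)$ are all killed by some $p^a$. By (2), the composite $J^{(i)}\to Y_j\to Y_{j+a}$ has zero obstruction cocycle, and so extends to $J^{(i+1)}$. Repeating this step gives a natural map $J^{(d+1)}\to Y_j$ for some $j$, where $d\geq1$ is as in Proposition~\ref{p:orbit}(2). All later obstruction classes lie in groups that are zero, so we may continue without increasing $j$. Each skeleton is changed only finitely often, and we obtain a natural map $J\to Y_j$.
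\end{proof}

\subsection{Realising a multiple of a representation}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
We first move $\rho$ to characteristic $\ell$. Write $S$ as an increasing union of finite subgroups $S_i$. As $\ell\neq p$, there is a representation $\tau_i:S_i\to\GL_n(K)$, unique up to conjugacy, whose Brauer character with respect to $\epsilon$ is the character of $\rho|_{S_i}$. Conjugating these in turn, we may assume that $\tau_{i+1}$ extends $\tau_i$. Let $\tau:S\to\GL_n(K)$ be their union. For $\varphi\in\Hom_\cF(P,S)$, the representations $\tau\circ\varphi$ and $\tau|_P$ have the same Brauer character on each finite subgroup of $P$. So they are isomorphic, by the remarks in Section~\ref{ss:chars}.

For $m\geq1$ and $P\in\cO$, let $Z_m(P)$ be the component of
$$\Map(\widetilde B(P),B\GL_{mn}(K))$$
that corresponds to $m\tau|_P$. By the previous paragraph, $Z_m$ is a contravariant functor on $\cO$. Since $\GL_{mn}(K)$ is discrete, $Z_m(P)\simeq BG_m(P)$, where $G_m(P)$ is the centraliser of $m\tau(P)$ in $\GL_{mn}(K)$. This group is a finite product of general linear groups over $K$, so Lemma~\ref{l:plus} applies to it.

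The block diagonal homomorphism $\GL_{mn}(K)\to\GL_{rmn}(K)$ induces a natural transformation $\mu_r:Z_m\to Z_{rm}$, and $\mu_r\mu_{r'}=\mu_{rr'}$. On fundamental groups, $\mu_r$ is the composite
$$G_m(P)\xrightarrow{\ \mathrm{diagonal}\ }G_m(P)^r\xrightarrow{\ \oplus\ }G_{rm}(P).$$
Let $\iota_1,\ldots,\iota_r:G_m(P)\to G_{rm}(P)$ be the restrictions of $\oplus$ to the factors. They are conjugate by block permutation matrices, which lie in $G_{rm}(P)$. Since $LBG_{rm}(P)$ is simple, they all induce the same homomorphism $\iota_*:\pi_iLBG_m(P)\to\pi_iLBG_{rm}(P)$. By the last part of Lemma~\ref{l:plus}, the map induced by $L\mu_r$ on $\pi_i$ is
$$(\iota_1)_*+\cdots+(\iota_r)_*=r\,\iota_*.$$
So the functors $Y_j=LZ_{p^j}$, with the maps $L\mu_p$, satisfy the hypotheses of Lemma~\ref{l:obstruct}. Choose $m=p^a$ for which $\holim_\cO LZ_m$ is non-empty.

Now put $M(P)=\Map(\widetilde B(P),BU(mn)\pc)$. Composition with $\beta_{mn}$ gives a natural transformation $Z_m\to M$. The space $BU(mn)\pc$ is local for mod-$p$ homology, and hence for homology with $\ZZ_{(p)}$ coefficients. The same then holds for each $M(P)$, so that $M\to LM$ is an objectwise weak equivalence. By Proposition~\ref{p:orbit}(1) we obtain
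$$\holim_\cO LZ_m\longrightarrow\holim_\cO LM\xleftarrow{\ \simeq\ }\holim_\cO M\simeq\Map(|\cL|,BU(mn)\pc).$$
A point on the left therefore gives a map $|\cL|\to BU(mn)\pc$. Since $LZ_m(S)$ is connected, its restriction to $BS$ is homotopic to $\beta_{mn}\circ B(m\tau)$. Completing at $p$ gives $f:B\cF\to BU(mn)\pc$ with the same restriction.

By Theorem~\ref{t:dz}, $f$ realises some representation $\sigma$ of $S$. On each cyclic subgroup of $S$, the representation $m\tau$ is diagonalisable. Theorems~\ref{t:dz} and~\ref{t:fm} show that $\sigma$ is there isomorphic to the Brauer lift of $m\tau$, which is $m\rho$. So $\sigma$ and $m\rho$ have the same character, and are isomorphic.
\end{proof}

\begin{cor}\label{c:isogeny}
Each element of $\Ch(\cF)$ has a $p$-power in $\Ch'(\cF)$, and each element of $\Ch_\RR(\cF)$ has a $p$-power in $\Ch'_\RR(\cF)$.
\end{cor}

\begin{proof}
These rings are commutative of characteristic $p$, so it is enough to consider the generators $c_i(\rho)$. Total Chern classes satisfy $c_\bullet(p^a\rho)=c_\bullet(\rho)^{p^a}$, and hence $c_{p^ai}(p^a\rho)=c_i(\rho)^{p^a}$. The first claim now follows from Theorem~\ref{t:main2}.

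Suppose that $\rho$ is real and that $f$ realises $p^a\rho$, of degree $q$. Composing $f$ with $BU(q)\pc\to BO(2q)\pc\to BU(2q)\pc$ realises $2p^a\rho$. For $p=2$ we conclude as before. For odd $p$, the class $c_\bullet(p^a\rho)$ is the unique square root of $c_\bullet(2p^a\rho)$ with constant term $1$. Its terms are polynomials in the Chern classes of $2p^a\rho$, and so lie in $\Ch'_\RR(\cF)$.
\end{proof}

\section{Varieties for rings of characteristic classes}\label{s:var}

This section provides a substitute for \cite[Theorem 6.1 and Lemma 9.2]{GL98} that applies to discrete $p$-toral groups and to actions with a kernel.

Let $E$ be an elementary abelian $p$-group, and put $\widehat E=\Hom(E,\CC^\times)$. Evaluation on first Chern classes identifies $X_E(k)$ with $\Hom(\widehat E,k)$. (For $p=2$ this uses the uniqueness of square roots in $k$.) A homomorphism $f:E\to E'$ induces the map $f_*x=x\circ\widehat f$. Call $x\in X_E(k)$ \textit{generic} if it is injective on $\widehat E$. Every point of $X_E(k)$ is the image of a generic point for some subgroup of $E$. If $x$ is generic, then $f$ is determined by $f_*x$. We use the following part of Quillen's stratification theorem \cite[Theorem 10.2]{Q71}.

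\begin{thm}\label{t:quillen}
Let $E$ and $E'$ be elementary abelian $p$-subgroups of a compact Lie group $G$. If generic points $x\in X_E(k)$ and $x'\in X_{E'}(k)$ have the same image in $V_{H^*(BG)}(k)$, then conjugation by some element of $G$ takes $E$ to $E'$ and $x$ to $x'$.
\end{thm}

\begin{lem}\label{l:finite}
If $\rho$ is a faithful representation of $E$, then $h^*(E)$ is a finitely generated module over the subring generated by the Chern classes of $\rho$.
\end{lem}

\begin{proof}
For each constituent $\lambda$ of $\rho$, the class $c_1(\lambda)$ is a root of the monic polynomial $\sum_i(-1)^ic_i(\rho)t^{n-i}$, where $n$ is the degree of $\rho$. The constituents generate $\widehat E$, so $h^*(E)$ is finite over the subring generated by their first Chern classes.
\end{proof}

Let $\cR$ be a collection of homomorphisms $\rho:S\to G_\rho$ of one of two kinds. Either they are all $\cF$-stable unitary representations, with $G_\rho=U(n)$, or they all define $\cF$-stable $S$-sets, with $G_\rho=\Sigma_n$. Assume that $\cR$ is closed under sums, and that it has a member $\rho_0$ whose kernel $N_0$ lies in the kernel of every member. In this section a bar denotes the image in $S/N_0$, and we regard each $\rho$ as defined on $S/N_0$.

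Let $\cC(\cR)$ be the category whose objects are the groups $\bE$, for $E\leq S$ elementary abelian. Its morphisms are the injective homomorphisms $f:\bE_1\to\bE_2$ such that $\rho\circ f$ and $\rho|_{\bE_1}$ are conjugate in $G_\rho$ for every $\rho\in\cR$. In particular it contains all inclusions.

\begin{prop}\label{p:variety}
Let $R\subseteq H^*(\cF)$ be generated by the images of the maps $\rho^*:H^*(BG_\rho)\to H^*(S)$ for $\rho\in\cR$. Then $R/\sqrt0$ is finitely generated, and there is a natural homeomorphism
$$\colim_{\cC(\cR)}X_{\bE}(k)\longrightarrow V_R(k).$$
\end{prop}

\begin{proof}
Inflation $h^*(\bE)\to h^*(E)$ is injective, and the restriction of $R$ to $h^*(E)$ lies in its image. We obtain homomorphisms $R\to h^*(\bE)$ that send $\rho^*(\zeta)$ to $(\rho|_{\bE})^*(\zeta)$. They commute with the morphisms of $\cC(\cR)$, and so define a continuous map $\pi$ from the colimit to $V_R(k)$.

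Let $E_1,\ldots,E_s$ represent the conjugacy classes of elementary abelian subgroups of $S$. By Theorem~\ref{t:coh}, the map $R/\sqrt0\to\prod_jh^*(\bE_j)$ is injective. The ring $R$ contains the Chern classes of $\rho_0$, or of the associated permutation representation. By Lemma~\ref{l:finite}, the product is a finitely generated module over the subring that they generate. So $R/\sqrt0$ is finitely generated, and $\coprod_jX_{\bE_j}(k)\to V_R(k)$ is a closed surjection. This surjection factors through $\pi$. It is therefore enough to show that $\pi$ is injective.

Every point of the colimit is represented by a generic point. Let $x\in X_{\bE}(k)$ and $x'\in X_{\bE'}(k)$ be generic points with the same image in $V_R(k)$. Suppose that $\rho\in\cR$ has kernel exactly $N_0$. Then $\rho$ embeds $\bE$ and $\bE'$ in $G_\rho$, and $x$ and $x'$ have the same image in $V_{H^*(BG_\rho)}(k)$. Theorem~\ref{t:quillen} gives an isomorphism $f:\bE\to\bE'$ such that $f_*x=x'$ and $\rho\circ f$ is conjugate to $\rho|_{\bE}$. Since $x$ is generic, $f$ does not depend on $\rho$.

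For arbitrary $\rho\in\cR$, apply this to $\rho_0$ and to the sum of $\rho$ and $\rho_0$. Cancellation holds for representations of $\bE$ and for finite $\bE$-sets, so $\rho\circ f$ is again conjugate to $\rho|_{\bE}$. Hence $f$ is a morphism of $\cC(\cR)$, and $x$ and $x'$ agree in the colimit.
\end{proof}

\section{Complex and real representations}\label{s:chern}

\begin{prop}\label{p:complex}
If $\cR$ consists of all $\cF$-stable unitary representations, then $\cC(\cR)=\cE'(\cF)$. If it consists of the real ones, then $\cC(\cR)=\cE'_\RR(\cF)$.
\end{prop}

\begin{proof}
Lemma~\ref{l:cofinal} gives a faithful $\cF$-stable representation $\rho$, and $\rho\oplus\overline\rho$ is real. So $N_0=1$ in both cases. An injective homomorphism $f:E_1\to E_2$ lies in $\cC(\cR)$ exactly when $\chi(f(e))=\chi(e)$ for all $e\in E_1$ and all characters $\chi$ of members of $\cR$. In the first case this means that $f(e)\sim e$ for all $e$, by Theorem~\ref{t:separate}. In the second case each $\chi$ satisfies $\chi(e)=\chi(e^{-1})$, so by Corollary~\ref{c:real} it means that $f(e)\sim e$ or $f(e)\sim e^{-1}$ for all $e$.
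\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main1}]
In each part, the first map is a homeomorphism by Propositions~\ref{p:variety} and~\ref{p:complex}. By Corollary~\ref{c:isogeny}, the second is induced by an inclusion $R'\subseteq R$ for which every element of $R$ has a $p$-power in $R'$. Elements of $k$ have unique $p$th roots, so each homomorphism $R'\to k$ extends uniquely to $R$. An element and its powers have the same zeros, so this bijection is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:embed}]
By Lemma~\ref{l:cofinal} and Theorem~\ref{t:main2}, there is a map $f:B\cF\to BU(n)\pc$ that realises a faithful representation. Put $H=H^*(B\cF)$, and let $I$ be its nilradical. By Theorem~\ref{t:coh}, $H/I$ embeds in a finite product of rings $h^*(E)$. By Lemma~\ref{l:finite}, it is therefore a finitely generated module over $H^*(BU(n))$. Since $H$ is Noetherian, $I$ is nilpotent and each $I^j/I^{j+1}$ is a finitely generated $H/I$-module. So $H$ is a finitely generated $H^*(BU(n))$-module.

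The space $BU(n)\pc$ is simply connected with polynomial cohomology. The Eilenberg--Moore spectral sequence for the homotopy fibre of $f$ thus converges, and its $E_2$-term $\operatorname{Tor}_{H^*(BU(n))}(H,\FF_p)$ is finite. Finally, a map to $BU(n)\pc$ that realises a faithful representation has $B\ZZ/p$-null homotopy fibre, by \cite[Theorem 2.5]{CC17}.
\end{proof}

\section{Permutation representations and $S$-sets}\label{s:perm}

We return to the notation $N$, $\bS$ and $\bF$ of Section~\ref{ss:sets}.

\begin{prop}\label{p:perm}
\begin{itemize}
\item[(1)] If $\cR$ consists of the permutation representations with $\cF$-stable character, then $\cC(\cR)=\overline{\cE}{}'_P(\cF)$. The same holds if $\cR$ consists only of the linearisations of $\cF$-stable $S$-sets.
\item[(2)] If $\cR$ consists of the homomorphisms $S\to\Sigma_n$ that define $\cF$-stable $S$-sets, then $\cC(\cR)=\overline{\cA}(\cF)$.
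\end{itemize}
\end{prop}

\begin{proof}
In each case $N$ lies in the kernel of every member of $\cR$. A regular $\bS$-orbit is $\cF$-stable, so $N_0=N$. Let $f:\bE_1\to\bE_2$ be an injective homomorphism.

A finite $\bE_1$-set is determined by the numbers of points fixed by the subgroups of $\bE_1$. Its permutation representation is determined by the numbers fixed by the cyclic subgroups. So $f$ lies in $\cC(\cR)$ exactly when
$$|\Omega^{f(U)}|=|\Omega^U|$$
for all the relevant $S$-sets $\Omega$, where $U$ runs over the cyclic subgroups of $\bE_1$ in case (1), and over all subgroups in case (2).

If $U$ and $f(U)$ are $\bF$-conjugate, this equation holds by stability. If they are not, then $f(U)$ is not $\bF$-conjugate to any subgroup of $U$, because the two groups have the same order. Lemma~\ref{l:marks} then gives an $\cF$-stable $S$-set $\Omega$ with $\Omega^U\neq\emptyset$ and $\Omega^{f(U)}=\emptyset$, and the equation fails.
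\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main3}]
Apply Proposition~\ref{p:variety} to the collections in Proposition~\ref{p:perm}.
\end{proof}

The passage to $\bS$ cannot be omitted. If $S=\ZZ/p^\infty$, then both rings in Theorem~\ref{t:main3} equal $\FF_p$, whereas the colimits over $\cE'_P(\cF)$ and $\cA(\cF)$ are one-dimensional.

\end{document}
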